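# All differentials, and integral homology, for systems of quadratic inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agrachev and Lerario constructed a spectral sequence converging to the mod 2 homology of a subset of $\mathbb{RP}^n$ defined by quadratic inequalities, and computed its differential $d_2$. We compute all its differentials, for arbitrary systems. They are iterated intersections with the loci where two consecutive eigenvalues coincide. They are also Massey products, which answers a question of Agrachev. We then give a chain complex of the same kind that computes the integral homology.

## 1. Introduction

### 1.1. Previous results

Let $p:\mathbb R^{n+1}\to\mathbb R^{k+1}$ be a homogeneous quadratic map and $K\subset\mathbb R^{k+1}$ a convex polyhedral cone. Put $P=\mathbb{RP}^n$ and
$$X=\{[x]\in P: p(x)\in K\}.$$
No regularity is assumed. Let $K^\circ$ be the polar cone, $\Omega=K^\circ\cap S^k$, and $C\Omega$ the cone over $\Omega$. Let $\Omega^j$ be the set of $\omega\in\Omega$ for which the form $\omega p$ has at least $j$ positive eigenvalues. Coefficients are in $\mathbb F=\mathbb Z/2$ unless stated otherwise.

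Agrachev and Lerario [AL] constructed a spectral sequence
$$E_2^{i,j}=H^i(C\Omega,\Omega^{j+1})\ \Longrightarrow\ H_{n-i-j}(X).\tag{1}$$
They showed that $d_2$ is the cup product with a class $\phi_j$. They computed a higher differential only when the positive index is constant on $\Omega$. They also note that an earlier announcement of all differentials of a related sequence was incorrect beyond $d_2$.

Agrachev [A2] later proposed a second spectral sequence, with the same $E_2$ and $d_2$, whose differentials are by construction Massey products with the classes $\phi_j$. Denoting the sequence of [AL] by $F^r$, he wrote:

> "We do not know higher differentials of the sequence $F^r$ and, for the moment, we do not see a reason for two spectral sequences to be equal. Anyway, this question remains open."

I know of no later solution. Complete mod 2 formulas are known for two inequalities [L]. Integral homology is known for special systems, such as one quadric (Steenrod–Tucker, and [M] in the degenerate case) and generic diagonal systems on the sphere [LdM].

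### 1.2. Notation

Let $\mathcal Q$ be the space of quadratic forms on Euclidean $\mathbb R^{n+1}$. We regard forms as functions on $P$ by evaluating them on unit vectors. A *family* is a continuous map $f:V\to\mathcal Q$, where $V$ is a locally compact, locally contractible, separable metric space. Its eigenvalues $\lambda_1\ge\dots\ge\lambda_{n+1}$ are functions on $V$. Put
$$N_j=\{\lambda_{j+1}<0\}\quad(0\le j\le n),\qquad \Lambda_j=\{\lambda_j=\lambda_{j+1}\}\quad(1\le j\le n).$$
Put $N_{-1}=\emptyset$, $\Lambda_j=\emptyset$ for other $j$, and $D_j=V\setminus\Lambda_j$. Note that
$$N_j\cap\Lambda_j\subset N_{j-1}\subset N_j .$$

Over $D_j$, the eigenvectors of $\lambda_{j+1},\dots,\lambda_{n+1}$ span a vector bundle $L_j$. Its projectivization $P(L_j)$ has fibre $\mathbb{RP}^{n-j}$. The class $\phi_j\in H^2(V,D_j)$ is the coboundary of $w_1(L_j)=w_1(L_j^\perp)$.

Let $U=\{(v,x):f_v(x)<0\}$ and let $\pi:V\times P\to V$ be the projection. Write $E(f)$ for the Leray spectral sequence of $\pi$ for the pair $(V\times P,\{f\ge0\})$. Its second page is $H^i(V,V\setminus N_j)$.

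For the system $(p,K)$ we use the family
$$V=\text{relative interior of }K^\circ,\qquad f(\omega)=\omega p-q_0,\tag{2}$$
with $q_0$ positive definite. Here $V$ is open in its linear span $\mathbb R^d$. Lemma 6 shows that $E(f)$ is the sequence (1), for every $q_0$.

By Sard's theorem we may, and do, choose $q_0$ so that $f$ is transverse to the stratification of $\mathcal Q$ by eigenvalue multiplicities. This puts no condition on $p$ or $K$. An eigenvalue of multiplicity $s+1$ occurs in codimension $s(s+3)/2$ (see [A1]). Hence $\Lambda_J=\bigcap_{i\in J}\Lambda_i$ has codimension at least
$$\kappa(J)=\sum s(s+3)/2,$$
where $s$ runs over the lengths of the maximal runs of consecutive integers in $J$.

Chains are locally finite subanalytic chains, and $|c|$ is the closed support of $c$. An $h$-chain $c$ in $V$ is **$j$-generic** if
$$\dim(|c|\cap\Lambda_J)\le h-\kappa(J)\qquad\text{for all }J\subset\{1,\dots,j\},\tag{3}$$
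and $\partial c$ satisfies the same condition with $h-1$ in place of $h$. Negative dimension means empty. The mod 2 intersection $c\cdot\Lambda_j$ of a $j$-generic chain with $\Lambda_j$ is an $(h-2)$-chain, defined in §3.2.

### 1.3. New results

For the family (2), let $G^i_j$ be the group of $j$-generic mod 2 chains of codimension $i$ with support in $N_j$. Below, $e_j$ is a symbol of degree $j$. Complexes are filtered by the row index $j$, and the cohomology of the rows is called the page $E_2$.

**Theorem 1 (all differentials).** *The formula*
$$\mathbf d(c\,e_j)=(\partial c)\,e_j+(c\cdot\Lambda_j)\,e_{j-1}$$
*makes $\bigoplus G^i_j e_j$ a complex, with $q$-th cohomology $H_{n-q}(X)$. Its spectral sequence is isomorphic to (1) from $E_2$ on.*

*Thus an element of $E_r^{i,j}$ is represented by chains $c_t\in G^{i+t}_{j-t}$, $0\le t\le r-2$, with*
$$\partial c_0=0,\qquad \partial c_t=c_{t-1}\cdot\Lambda_{j-t+1},$$
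*and*
$$d_r[c_0]=[\,c_{r-2}\cdot\Lambda_{j-r+2}\,].$$

So one intersects with $\Lambda_j$, bounds the result, intersects with $\Lambda_{j-1}$, and so on. Only the sets $N_j$ and $\Lambda_j$ enter, and there are no correction terms from eigenvalues of higher multiplicity.

The next theorem holds for every family. Let $S^*(V)$ be the global sections of the sheaf of normalized singular cochains. Let $S_Z^*(V)$ be those with support in $Z$. For $0\le i<j\le n$ put $\Sigma_{ji}=\{\lambda_{i+1}=\lambda_{j+1}\}$. A **twisting system** is a collection
$$a_{ji}\in S^{j-i+1}_{\Sigma_{ji}}(V),\qquad \delta a_{ji}=\sum_{i<l<j}a_{jl}a_{li},\tag{4}$$
such that $a_{j,j-1}$ represents $\phi_j$. It defines a complex
$$M(a)=\bigoplus_j S^*_{N_j}(V)\,e_j,\qquad \mathbf d(\xi e_j)=(\delta\xi)e_j+\sum_{i<j}\xi a_{ji}\,e_i .$$

**Theorem 2 (Massey products).**

*(a) The identity family on $\mathcal Q$ has a twisting system.*

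*(b) If $a$ is its pullback under any family $f$, the spectral sequence of $M(a)$ is $E(f)$. Hence*
$$d_r[\xi_0]=\Big[\sum_{t=0}^{r-2}\xi_t\,a_{j-t,\,j-r+1}\Big],$$
*where $\xi_t\in S^{i+t}_{N_{j-t}}(V)$ and $\delta\xi_t=\sum_{s<t}\xi_s a_{j-s,\,j-t}$. This is the Massey product $\langle\xi_0,\phi_j,\dots,\phi_{j-r+2}\rangle$ for the defining system $(\xi,a)$.*

*(c) Suppose $V$ is a smooth manifold, possibly with boundary, and $f$ and $f|_{\partial V}$ are transverse to the multiplicity strata. Then (b) holds for every twisting system on $V$. In particular, let $l_j$ be any cocycles supported in $\Lambda_j$ that represent $\phi_j$ and satisfy $l_jl_{j-1}=0$. Then the differential $\xi e_j\mapsto(\delta\xi)e_j+\xi l_je_{j-1}$ gives $E(f)$.*

The last differential is the one proposed in [A2], so Agrachev's question has an affirmative answer. We use sheafified cochains in place of the "adapted" cochains of [A2], for a reason explained in §6.2.

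For the integral theorem, return to (2). Consider the indices $0\le j\le n+1$ with $n-j$ odd. Let $o_j$ be the local system on $D_j$ of integral orientations of the fibres of $P(L_j)$, with $o_{n+1}=\mathbb Z$.

A *twisted chain* is a sum of oriented open simplices lying in $D_j$, with coefficients in $o_j$, which is subanalytic and locally finite in $V$. Its boundary is taken in $D_j$, and its support is closed up in $V$. Define two complexes of sheaves on $V$:

- $\mathcal B_j$ consists of the twisted chains which, together with their boundaries, satisfy (3) with the right side increased by $1$ when $j\in J$.
- $\mathcal A_j\subset\mathcal B_j$ consists of those whose reduction mod 2 is a $j$-generic chain in $V$.

Let $A$ be the sum over $j\le n$ of the sections of $\mathcal A_j$ supported in $N_j$. Let $B$ be the sum over $j\le n+1$ of the sections of $\mathcal B_j$ supported in $N_{j-1}$. A chain of codimension $i$ in the $j$-th summand has degree $i+j$. Section 5 defines an oriented intersection $b\mapsto b\cdot\Lambda_{j-1}$ from $\mathcal B_j$ to $\mathcal A_{j-2}$.

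**Theorem 3 (integral homology).** *Define $\beta:B\to A$ on the $j$-th summand by*
$$\beta(b)=2b-b\cdot\Lambda_{j-1},$$
*omitting the first term if $j=n+1$ and the second if $j\le1$. Then $\beta$ is a chain map, and for all $q$*
$$H_{n-q}(X;\mathbb Z)\cong H^q(\operatorname{Cone}\beta).$$

The cone is torsion free, so tensoring it with any abelian group gives homology with those coefficients.

Finally, differentials of every length occur.

**Proposition 4.** *For the system $z_1^2=\dots=z_g^2=0$ on $\mathbb C^g=\mathbb R^{2g}$, all of $d_2,\dots,d_{g+1}$ are nonzero.*

The idea that the differentials might be Massey products of the $\phi_j$, and the role of $\kappa(\{j-1,j\})=5$, are due to Agrachev [A1, A2]. A related formula expresses $w_2$ as a linking number of eigenvalue crossing curves [AKKY]. Condition (3) is modelled on intersection homology [GM], and (4) on Brown's twisting cochains [Bro].

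## 2. Preliminaries

For a sheaf $\mathcal S$ and an open set $Z$, let $\mathcal S_Z$ be the extension by zero of $\mathcal S|_Z$. Its sections are the sections of $\mathcal S$ supported in $Z$. We use the following standard facts.

- The operations $\mathcal S\mapsto\mathcal S_Z$ and $\pi_*$ preserve softness, and proper base change holds for $\pi$ [KS, Ch. II].
- On a real analytic manifold, subanalytic chains graded by codimension form a soft resolution of the orientation sheaf [KS, §9.2].
- On our spaces, sheafified singular cochains form a flabby resolution of the constant sheaf [Bre]. So $S^*_Z(V)$ computes the sheaf cohomology $H^*(V,V\setminus Z)$ for $Z$ open or closed.

Let $y$ generate $H^1(P)$. Let $\mathcal O$ be the integral orientation sheaf of $P$, and also its pullback to $V\times P$.

**Lemma 5.** *Suppose $f_v$ has $\mu$ nonnegative eigenvalues. Then*
$$(R^j\pi_*\mathcal O_U)_v=H_{n-j}(U_v;\mathbb Z)\cong H_{n-j}(\mathbb{RP}^{n-\mu};\mathbb Z),$$
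*and likewise mod 2. When this group is nonzero, any projective subspace of dimension $n-j$ contained in $U_v$ generates it. Moreover $R^j\pi_*\mathbb F_U=\mathbb F_{N_j}\,y^j$ as a subsheaf of $R^j\pi_*\mathbb F$.*

*Proof.* The first equality is base change followed by Poincaré duality on $U_v$. Orthogonal projection is a deformation retraction of $U_v$ onto $P(L_\mu(v))$. It maps each projective subspace of $U_v$ isomorphically onto a projective subspace. Mod 2, the map $H_{n-j}(U_v)\to H_{n-j}(P)$ is injective, and it is onto exactly when $\mu\le j$, that is, when $v\in N_j$. ∎

**Lemma 6.** *For the family (2), $E(f)$ is the sequence (1). Also $H^q(V\times P;\mathcal O_U)\cong H_{n-q}(X;\mathbb Z)$, and likewise mod 2.*

*Proof.* Put $\hat\Omega=\{(\eta,\omega):\eta\ge0,\ \omega\in K^\circ,\ \eta^2+|\omega|^2=1\}$. In [AL, §2], (1) is the Leray sequence over $\hat\Omega$ of the pair
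$$\big(\hat\Omega\times P,\ \{\omega p-\eta q_0\ge\varepsilon q_0\}\big)$$
for small $\varepsilon>0$. The homeomorphism $(\eta,\omega)\mapsto\omega/(\eta+\varepsilon)$ identifies it with the sequence of the family $\omega p-q_0$ over $K^\circ\cap\{|\omega|\le1/\varepsilon\}$.

We show that restriction from $K^\circ$, either to this truncated cone or to $V$, is an isomorphism on $E_2$. All three bases are convex, so it suffices to consider the sets $Z=\{\omega\in K^\circ:\lambda_j\ge0\}$.

By semialgebraic triviality, $Z$ deformation retracts onto its intersection with a large ball. Next, $Z$ meets the ray through $\omega\in\Omega$ only if $\omega\in\Omega^j$, and then in a closed half-line depending continuously on $\omega$. So $Z\cong\Omega^j\times[1,\infty)$, and $Z\cap V$ corresponds to $(\Omega^j\cap V)\times[1,\infty)$. The set $\Omega^j$ is a topological manifold with boundary, with interior $\Omega^j\cap V$. Hence $Z\cap V\hookrightarrow Z$ is a homotopy equivalence.

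The same description shows that enlarging $q_0$ induces an isomorphism on $E_2$. So the choice of $q_0$ is immaterial.

Finally, $\{f\ge0\}$ projects onto $P\setminus X$, because $K^{\circ\circ}=K$. The fibres are convex, and there are constant local sections. A partition of unity gives a global section, so the projection is a homotopy equivalence. Therefore
$$H^q(V\times P;\mathcal O_U)=H^q(P,P\setminus X;\mathcal O)=H_{n-q}(X;\mathbb Z)$$
by Alexander–Poincaré duality. The mod 2 case is identical. ∎

**Lemma 7.** *Let $0=\mathcal M_{-1}\subset\mathcal M_0\subset\dots\subset\mathcal M_n=\mathcal M$ be bounded below complexes of sheaves. Suppose $\mathcal M_j/\mathcal M_{j-1}$ consists of soft sheaves and has cohomology only in degree $j$. Then a quasi-isomorphism $\mathcal M\to R\pi_*\mathbb F_U$ identifies the spectral sequence of $\Gamma(V,\mathcal M)$ with $E(f)$.*

*Proof.* The inclusions $\mathcal M_j\leftarrow\tau_{\le j}\mathcal M_j\to\tau_{\le j}\mathcal M$ are quasi-isomorphisms, compatible as $j$ varies. So the given filtration is equivalent to the canonical filtration. The hypercohomology spectral sequence of the canonical filtration, numbered from $E_2$, is the Leray sequence [D, §1.4]. ∎

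## 3. Proof of Theorem 1

In §§3 and 5, triangulations are compatible with all sets under discussion, and simplices are open. We often use that an $h$-chain supported in a set of dimension less than $h$ is zero.

### 3.1. Generic chains

Let $\mathcal G_j(R)$ be the sheaf of $j$-generic chains with coefficients in $R=\mathbb Z$ or $\mathbb F$. Fix an orientation of $V$.

**Lemma 8.** *The complex $\mathcal G_j(R)$ is a soft resolution of $R$. Reduction $\mathcal G_j(\mathbb Z)\to\mathcal G_j(\mathbb F)$ is onto. The sheaves $\mathcal A_j$ and $\mathcal B_j$ are soft.*

*Proof.* *Softness.* It suffices to extend sections from compact sets. Such a section is represented by a chain $c$ near a compact polyhedron $Z$. Cut $c$ off along $\{\operatorname{dist}(\cdot,Z)=t\}$. For generic small $t$, this level set meets each of the finitely many sets $|c|\cap\Lambda_J$ in smaller dimension. So the new boundary satisfies the required estimates. The same argument applies to $\mathcal B_j$. For $\mathcal A_j$, choose $t$ generic for the reduction of $c$ as well.

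*A homotopy.* For a compact $h$-chain $c$ and $0\ne w\in\mathbb R^d$, let $Tc$ be the chain swept out by $c+tw$, $t\ge0$, restricted to $V$. Choose its sign so that
$$c=\partial Tc+T\partial c .$$
We claim that if $c$ satisfies (3), with no condition on $\partial c$, then $Tc$ is $j$-generic for almost every $w$.

For a compact subanalytic set $Z$, the set
$$\{(z,t,w):z\in Z,\ t>0,\ z+tw\in\Lambda_J\}$$
has dimension at most $\dim Z+1+d-\kappa(J)$. So its fibre over almost every $w$ has dimension at most $\dim Z+1-\kappa(J)$. Apply this to $Z=|c|$ and $Z=|\partial c|$. The claim follows from the inclusions
$$|Tc|\subset|c|\cup\big(|c|+(0,\infty)w\big),\qquad |\partial Tc|\subset|c|\cup\big(|\partial c|+(0,\infty)w\big).$$

*Exactness.* A germ at $v$ of a generic cycle of dimension $h<d$ extends to a compact generic chain $c$ with $v\notin|\partial c|$. Since $\dim|\partial c|\le d-2$, almost every line through $v$ misses $|\partial c|$. For such a direction, $c=\partial Tc$ near $v$. Cycles of dimension $d$ are locally multiples of $[V]$, which is generic.

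*Surjectivity.* Let $\bar c$ be a compact generic mod 2 chain. Lift $\bar c$ and $\partial\bar c$ to integral chains $c$ and $c'$ with the same respective supports. By the claim, $\partial Tc+Tc'$ is a generic lift of $\bar c$. ∎

### 3.2. The boundary formula

Let $Y_j\subset V\times P$ be the closed set whose fibre over $v$ is the projectivized sum of the eigenspaces with eigenvalue at most $\lambda_{j+1}(v)$. Over $N_j$ it lies in $U$.

Say that $v$ has *$j$-depth* $s$ if $s\ge0$ is maximal with $v\in\Lambda_j\cap\dots\cap\Lambda_{j-s+1}$. The fibre of $Y_j$ is then $P(L_{j-s}(v))$, of dimension $n-j+s$. If an $h$-chain $c$ satisfies (3), it follows that
$$\dim\big(Y_j\text{ over the points of }|c|\text{ of }j\text{-depth }s\big)\le h+n-j-\tfrac{s(s+1)}2 .\tag{5}$$

We need one local construction. Let $\rho\subset D_i$ be a simplex of $|c|$. Near a point of $\rho$, the chain $c$ is $\operatorname{Cone}(\ell)\times O$. Here $O\subset\rho$ is an open ball, and the chain $\ell$ is a small copy of the link of $\rho$. Trivializing $L_i$ and collapsing the closed cone gives a proper subanalytic map
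$$\operatorname{pr}:P(L_i)|_{\operatorname{Cone}(\ell)\times O}\longrightarrow P(L_i)|_O=\mathbb{RP}^{n-i}\times O,\tag{6}$$
which is the identity over $O$.

Now let $c$ be a $j$-generic mod 2 $h$-chain. By (3), an $(h-2)$-simplex $\rho\subset|c|\cap\Lambda_j$ lies in $D_{j-1}$ and misses $|\partial c|$. Its link $\ell_\rho$ is a 1-cycle in $D_j$. Define
$$c\cdot\Lambda_j=\sum_\rho\langle w_1(L_j),\ell_\rho\rangle\,\rho .$$
This is additive and unchanged by subdivision. The coefficient is the linking number of $\ell_\rho$ with $\Lambda_j$ ([AL, §1], [A1]), so this is the usual mod 2 intersection.

For a chain $c$ with no top-dimensional simplex in $\Lambda_j$, let $\Phi_jc$ be the chain in $V\times P$ given by $P(L_j)$ over the simplices of $c$. Its support lies in $Y_j$.

**Lemma 9.** *If $c$ is $j$-generic, then*
$$\partial\Phi_jc=\Phi_j\partial c+\Phi_{j-1}(c\cdot\Lambda_j).\tag{7}$$
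*Moreover $\partial(c\cdot\Lambda_j)=(\partial c)\cdot\Lambda_j$, the chain $c\cdot\Lambda_j$ is $(j-1)$-generic, and $(c\cdot\Lambda_j)\cdot\Lambda_{j-1}=0$.*

*Proof.* Put $m=n-j$. The terms of (7) are $(h+m-1)$-chains supported in $Y_j$ over $|c|$. The formula holds over $D_j$, where $P(L_j)$ is a bundle. By (5), it remains only to check it over the $(h-2)$-simplices $\rho\subset|c|\cap\Lambda_j$.

Use (6) with $i=j-1$, and put $c'=\operatorname{Cone}(\ell)\times O$. Then
$$\partial\Phi_jc'=\Phi_j(\ell\times O)+R,$$
where $R$ is the part of $\partial\Phi_jc$ over $O$. The target of $\operatorname{pr}$ has dimension $h+m-1$, so $\operatorname{pr}_*\Phi_jc'=0$. Hence $R=\operatorname{pr}_*\Phi_j(\ell\times O)$.

This is the fundamental cycle of $\mathbb{RP}^{m+1}\times O$ multiplied by the degree of $P(L_j)|_\ell\to\mathbb{RP}^{m+1}$. Over $\ell$ the projective bundle relation reads $y^{m+1}=w_1(L_j)y^m$. So the degree is $\langle w_1(L_j),\ell\rangle$, which proves (7).

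Apply $\partial$ to (7) over $D_{j-1}$, where $\Phi_{j-1}$ is injective and commutes with $\partial$. Using (7) for $\partial c$, we find that $\partial(c\cdot\Lambda_j)+(\partial c)\cdot\Lambda_j$ vanishes on $D_{j-1}$. This $(h-3)$-chain is therefore supported in $|c|\cap\Lambda_j\cap\Lambda_{j-1}$. So is the $(h-4)$-chain $(c\cdot\Lambda_j)\cdot\Lambda_{j-1}$. That set has dimension at most $h-5$, so both chains vanish.

Genericity of $c\cdot\Lambda_j$ follows from the formula for its boundary and from $\kappa(J\cup\{j\})\ge\kappa(J)+2$ for $J\subset\{1,\dots,j-1\}$. ∎

### 3.3. Comparison on stalks

By Lemma 9, $\mathcal M=\bigoplus_j\mathcal G_j(\mathbb F)_{N_j}e_j$ is a complex under $\mathbf d$. The maps $\Phi_j$ form a chain map $\Phi:\mathcal M\to\pi_*\mathcal C_U$, where $\mathcal C$ is the sheaf of chains on $V\times P$. The target represents $R\pi_*\mathbb F_U$. We show that $\Phi$ is a quasi-isomorphism.

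Fix $v$. By Lemma 8, the stalk of row $j$ has cohomology $\mathbb F$ in degree $j$ if $v\in N_j$, and is zero otherwise. Lower rows have cohomology in lower degrees, so all connecting maps vanish. Thus $H^j(\mathcal M_v)$ is zero unless $v\in N_j$. In that case it is $\mathbb F$, generated by a cocycle
$$z=[O]\,e_j+(\text{chains of positive codimension in lower rows})$$
on a small ball $O\ni v$.

The support of $\Phi z$ is closed in $O\times P$ and contained in $U$. After shrinking $O$, it lies in $O\times Z$ for a compact $Z\subset U_v$. By the Künneth isomorphism, its class in $H_{n-j}(U_v)$ can be read off over any smaller ball $O'\subset O$.

Choose $O'$ disjoint from $\Lambda_j$ and from the chains of positive codimension in $z$. Over $O'$, the cycle $\Phi z$ is the bundle $P(L_j)$. Its class is therefore that of a projective subspace of $U_v$ of dimension $n-j$, which is a generator by Lemma 5.

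So $\Phi$ is a quasi-isomorphism, and Lemmas 6 and 7 apply. The formula for $d_r$ is the usual one for a double complex. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

Let $a$ satisfy (4). A *lift* of $a$ is a collection $u_j\in S^j(V\times P)$ such that:

- $u_j$ is supported in $\{(v,x):f_v(x)\le\lambda_{j+1}(v)\}$;
- $\delta u_j=\sum_{i<j}a_{ji}u_i$;
- the restriction of $u_j$ to each fibre of $\pi$ represents $y^j$.

We omit $\pi^*$ from the notation. Normalized cochains of positive degree vanish on a point, so the restrictions in the third condition are cocycles. All these conditions are preserved by pullback, and by adding a function of $v$ to $f_v$.

Let $\mathcal S$ denote the sheaf of cochains.

**Lemma 10.** *Suppose $a_{li}$ and $u_l$ are given for $l<j$ and satisfy these conditions. Let $\mathcal M_{<j}=\bigoplus_{l<j}\mathcal S_{N_l}e_l$, with the differential of $M(a)$. Then*
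$$\Psi:\mathcal M_{<j}\to\pi_*\mathcal S_U,\qquad \xi e_l\mapsto\xi u_l,$$
*is a chain map. It is an isomorphism on cohomology sheaves in degrees less than $j$, and its source has no other cohomology.*

*Proof.* On the support of $\xi u_l$ we have $f_v(x)\le\lambda_{l+1}(v)<0$, so $\Psi$ is defined. It is a chain map by the Leibniz rule.

Restrict from the stalk at $v$ to the one-point family $\{v\}$. This is a quasi-isomorphism on the source, row by row, and on the target, by base change. For the one-point family, the source has zero differential and basis $\{e_l:l<j,\ v\in N_l\}$. The image of $e_l$ in $H^l_c(U_v)$ maps to $y^l$. Lemma 5 finishes the proof. ∎

Take $j=n+1$ and apply Lemma 7. It follows that **if $a$ has a lift, then $M(a)$ gives $E(f)$.** So (a) and (b) follow once we construct a twisting system with a lift over $\mathcal Q$.

**Construction.** Suppose $a_{li}$ and $u_l$ have been constructed over $\mathcal Q$ for $l<j$. Consider the chain map
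$$\Psi_0:\bigoplus_{i<j}S^*_{\Sigma_{ji}}(\mathcal Q)\,e_i\longrightarrow S^*_{\{q(x)\le\lambda_{j+1}(q)\}}(\mathcal Q\times P),\qquad \xi e_i\mapsto\xi u_i .$$
We compare it with the map $\Psi$ of Lemma 10 for the auxiliary family
$$f'(q,t)=q-\lambda_{j+1}(q)-t\qquad\text{on }V'=\mathcal Q\times(0,\infty).$$

For a continuous function $\psi$ on a space $W$, the projection
$$\big(W\times(0,\infty),\{\psi\ge t\}\big)\to\big(W,\{\psi>0\}\big)$$
is a homotopy equivalence on both members of the pair. So pullback is a quasi-isomorphism
$$S^*_{\{\psi\le0\}}(W)\to S^*_{\{\psi<t\}}(W\times(0,\infty)).$$
Apply this to $\psi=\lambda_{i+1}-\lambda_{j+1}$ on $\mathcal Q$, and to $\psi=q(x)-\lambda_{j+1}(q)$ on $\mathcal Q\times P$. It shows that $\operatorname{Cone}\Psi_0$ is quasi-isomorphic to $\Gamma(V',\operatorname{Cone}\Psi)$.

For $f'$ we have $N_j=V'$. By Lemmas 5 and 10, $\operatorname{Cone}\Psi$ has no cohomology sheaves below degree $j$, and its $j$-th one is the constant sheaf $\mathbb F y^j$. Hence $H^j(\operatorname{Cone}\Psi_0)=\mathbb F$.

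Represent the generator by a cocycle $(\sum_{i<j}a_{ji}e_i,\ u_j)$. The cocycle condition says exactly that (4) holds and that $\delta u_j=\sum a_{ji}u_i$. The generator is nonzero at every point, so $u_j$ restricts to $y^j$ on each fibre. This completes the induction.

**The leading class.** In $\mathcal Q$, the set $D_j$ is homotopy equivalent to the Grassmannian, through $q\mapsto L_j(q)$. So $H^2(\mathcal Q,D_j)=\{0,\phi_j\}$. Suppose that $a_{j,j-1}=\delta b$ with $b$ supported in $\Lambda_j$.

Restrict to the disc $\Delta$ of forms
$$C_+\oplus\begin{pmatrix}s&t\\t&-s\end{pmatrix}\oplus C_-,\qquad s^2+t^2\le1 .$$
Here $C_+$ is constant with $j-1$ distinct eigenvalues greater than $1$, and $C_-$ is constant with distinct eigenvalues less than $-1$. On $\Delta$, every $a_{li}$ other than $a_{j,j-1}$ vanishes, by its support condition. So $u_j+bu_{j-1}$ is a cocycle on $\Delta\times P$ representing $y^j$.

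By the support conditions, this cocycle vanishes on $P(L_j^\perp)|_{\partial\Delta}$. But there $y^j=w_1(L_j^\perp)y^{j-1}\ne0$, since $L_j^\perp$ is a trivial bundle plus a Möbius line. This contradiction shows that $[a_{j,j-1}]=\phi_j$, and proves (a) and (b).

**Proof of (c).** Let $s=j-i\ge2$. The closed set $\Sigma_{ji}$ is stratified by submanifolds, transverse to $\partial V$, of codimension at least $s(s+3)/2>s+1$. The Thom isomorphism and induction on strata give
$$H^{s+1}(V,V\setminus\Sigma_{ji})=0.\tag{8}$$

Regard $a$ as a strictly lower triangular matrix, so that (4) reads $\delta a=a^2$. Let $\gamma=1+b$, where $b$ is strictly lower triangular with $b_{ji}\in S^{j-i}_{\Sigma_{ji}}(V)$. Then
$$a^\gamma=(\delta\gamma+\gamma a)\gamma^{-1}$$
is again a twisting system. If $u$ lifts $a$, then $\gamma u$ lifts $a^\gamma$. The equations follow from the Leibniz rule. The support conditions follow from $\Sigma_{jl}\cap\Sigma_{li}=\Sigma_{ji}$ and from $\lambda_{i+1}=\lambda_{j+1}$ on $\Sigma_{ji}$.

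Let $a$ be the pulled back system and $a'$ any other. Suppose they agree for $j-i<s$. For $j-i=s$, the difference $a_{ji}-a'_{ji}$ is a cocycle by (4). It equals $\delta b_{ji}$ for some $b_{ji}$ supported in $\Sigma_{ji}$. For $s=1$ this holds because both cocycles represent $\phi_j$, and for $s\ge2$ it holds by (8).

Take the other entries of $b$ to be zero. Then $a^{1+b}$ agrees with $a'$ for $j-i\le s$. After $n$ such steps we reach $a'$. So $a'$ has a lift, which proves (c). ∎

## 5. Proof of Theorem 3

Let $m=n-j$ be odd. In a fibre bundle we orient the fibre before the base. For $m\ge1$ we use
$$H_m(\mathbb{RP}^{m+1};\mathbb Z)=\mathbb Z/2,\qquad H_{m+1}(\mathbb{RP}^{m+1};\mathbb Z)=0.\tag{9}$$
In particular, for a simplex $\rho$, the manifold $\mathbb{RP}^{m+1}\times\rho$ carries no nonzero locally finite integral cycle of top dimension.

### 5.1. The coefficient sheaves

**Lemma 11.** *For $j\le n$, reduction mod 2 gives an exact sequence of complexes*
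$$0\to\mathcal B_j\xrightarrow{\ 2\ }\mathcal A_j\to\mathcal G_j(\mathbb F)\to0 .$$
*Over $D_j$, the complex $\mathcal A_j$ resolves $o_j$.*

*Proof.* The boundary of a $j$-generic chain has no top-dimensional simplex in $\Lambda_j$. So reduction commutes with $\partial$ on $\mathcal A_j$. Its kernel is $2\mathcal B_j$, since division by $2$ does not change supports. Over $D_j$ the complex $\mathcal A_j$ is locally $\mathcal G_j(\mathbb Z)$, which gives the last claim.

For surjectivity, use Lemma 8 to lift a germ to a generic integral $h$-chain $c$. A constant exterior form $\alpha$ of degree $m+1$ on $\mathbb R^{n+1}$ orients $L_j$, and hence $P(L_j)$, outside
$$H=\{v\in D_j:\alpha|_{L_j(v)}=0\}.$$
For each $v\in D_j$, the condition $v\in H$ is one nontrivial linear equation on $\alpha$. So for generic $\alpha$, the set $H$ meets each $|c|\cap\Lambda_J\cap D_j$ in smaller dimension.

Multiply $c$ by this orientation. We get a twisted chain with the same reduction, whose boundary is supported in $|\partial c|\cup\overline{|c|\cap H}$. Consider the intersection of $\overline{|c|\cap H}$ with $\Lambda_J$.

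- If $j\in J$, it has dimension at most $h-\kappa(J)$, as the definition of $\mathcal B_j$ allows.
- If $j\notin J$, its part in $D_j$ has dimension at most $h-1-\kappa(J)$, by the choice of $\alpha$. Its part in $\Lambda_j$ has dimension at most $h-2-\kappa(J)$.

So the twisted chain lies in $\mathcal A_j$. ∎

### 5.2. The chain map on $\mathcal A_j$

For a twisted $h$-chain $c$, let $\Phi^0c$ be the integral $(h+m)$-chain given by the oriented fibres of $P(L_j)$ over $c$. It needs a correction over $\Lambda_j$.

**Lemma 12.** *For $j\le n$ there is a sheaf map $\Phi$ from $\mathcal A_j$ to integral chains on $V\times P$ with $\partial\Phi=-\Phi\partial$. The chain $\Phi c$ is supported in $Y_j$ over $|c|$. It differs from $\Phi^0c$ only over the $(h-1)$-dimensional part of $|c|\cap\Lambda_j$.*

*Proof.* Let $\rho\subset|c|\cap\Lambda_j$ be an $(h-1)$-simplex. It lies in $D_{j-1}$ and misses $|\partial c|$. Its link $\ell$ is a finite set of points with coefficients in $o_j$. The part $R$ of $\partial\Phi^0c$ over $\rho$ is a cycle of codimension one in $P(L_{j-1})|_\rho\cong\mathbb{RP}^{m+1}\times\rho$.

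Apply (6) with $i=j-1$. Over $O$, the cycle $R$ is homologous to $\operatorname{pr}_*\Phi^0(\ell\times O)$. Its class in $H_m(\mathbb{RP}^{m+1};\mathbb Z)=\mathbb Z/2$ is thus the sum of the coefficients of $\ell$ mod 2. This sum is the coefficient of $\rho$ in the boundary of the reduction of $c$. It is zero because $c\in\mathcal A_j$.

By (9), there is a unique top-dimensional chain $\theta_\rho$ in $P(L_{j-1})|_\rho$ with $\partial\theta_\rho=-R$. Its coefficients are locally constant off $|R|$, so it defines a subanalytic chain in $V\times P$. Put
$$\Phi c=\Phi^0c+\sum_\rho\theta_\rho .$$
By uniqueness, this is additive, local and independent of the triangulation.

Consider the $(h+m-1)$-chain $F(c)=\partial\Phi c+\Phi\partial c$. It vanishes over $D_j$ and over each $\rho$ above. So it is supported over a subset of $|c|\cap\Lambda_j$ of dimension at most $h-2$. Applying this to $\partial c$, we see that $\partial F(c)=F(\partial c)$ is supported over a set of dimension at most $h-3$.

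An $(h-2)$-simplex $\sigma\subset|c|\cap\Lambda_j$ lies in $D_{j-1}$. Over it, $F(c)$ is therefore a top-dimensional cycle in $\mathbb{RP}^{m+1}\times\sigma$, and so vanishes.

The remaining points of $j$-depth $1$ contribute a subset of $Y_j$ of dimension at most $(h-3)+(m+1)$. For chains in $\mathcal B_j$, the bound (5) holds with $1$ added. So points of depth at least $2$ also contribute dimension at most $h+m-2$. Hence $F(c)=0$. ∎

### 5.3. The map on $\mathcal B_j$

Let $j\ge1$. Over $D_{j-1}\cap D_j$, an orientation of $P(L_j)$ orients the even-dimensional cell $P(L_{j-1})\setminus P(L_j)$: we require the boundary of the cell to be $2P(L_j)$. For $j=n+1$ the cell is a point, and we put $\Phi=0$ for this index.

For an $h$-chain $b\in\mathcal B_j$, let $\Theta b$ be the $(h+m+1)$-chain given by these cells over $b$. It is supported in $Y_{j-1}$.

We now define $b\cdot\Lambda_{j-1}$. An $(h-2)$-simplex $\rho\subset|b|\cap\Lambda_{j-1}$ lies in $D_j\cap D_{j-2}$ and misses $|\partial b|$. Near $\rho$, write $b=\operatorname{Cone}(\ell)\times O$. Use (6) with $i=j-2$, trivializing $L_{j-2}$ compatibly with its subbundle $L_j$.

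The chain $\operatorname{pr}_*\Theta(\ell\times O)$ has top dimension in $P(L_{j-2})|_O$. It is a cycle, since its boundary lies in $P(L_j)|_O$, which has codimension two. So it determines a coefficient in $o_{j-2}$ on $\rho$. We define $b\cdot\Lambda_{j-1}$ by these coefficients:
$$\Phi^0(b\cdot\Lambda_{j-1})|_O=\operatorname{pr}_*\Theta(\ell\times O).\tag{10}$$
The cells are the fibres of the projection from $P(L_{j-2})\setminus P(L_j)$ to the circle $P(L_{j-2}/L_j)$. So the coefficient is the winding number of the $\lambda_j$-eigenline around this circle along $\ell$. This is the oriented intersection number with $\Lambda_{j-1}$.

**Lemma 13.** *The operation $b\mapsto b\cdot\Lambda_{j-1}$ maps $\mathcal B_j$ to $\mathcal A_{j-2}$ and commutes with $\partial$. Moreover*
$$\partial\Theta b=\Theta\partial b+\Phi(2b)-\Phi(b\cdot\Lambda_{j-1}).\tag{11}$$

*Proof.* We first prove (11) with $\Phi^0$ in the last term. All terms are $(h+m)$-chains supported in $Y_{j-1}$ over $|b|$. The formula holds over $D_{j-1}\cap D_j$, by the choice of orientations. By (5) for $Y_{j-1}$, only two kinds of simplices remain.

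*An $(h-1)$-simplex $\rho\subset\Lambda_j$.* Near $\rho$, both $\partial b$ and $b\cdot\Lambda_{j-1}$ vanish. The difference $\partial\Theta b-\Phi(2b)$ is a cycle there, by Lemma 12. It has top dimension in $\mathbb{RP}^{m+1}\times\rho$, so it is zero.

*An $(h-2)$-simplex $\rho\subset\Lambda_{j-1}$.* For $b'=\operatorname{Cone}(\ell)\times O$ we have
$$\partial\Theta b'=\Theta(\ell\times O)+\Phi^0(2b')+R,$$
where $R$ lies over $O$. The map $\operatorname{pr}_*$ kills $\Theta b'$, for dimension reasons. It also kills $\Phi^0(2b')$, whose image lies in $P(L_j)|_O$. Hence $R=-\operatorname{pr}_*\Theta(\ell\times O)$, as required by (10).

Now apply $\partial$ to (11) over $D_{j-2}$. Using Lemma 12 and (11) for $\partial b$, we get $\partial(b\cdot\Lambda_{j-1})=(\partial b)\cdot\Lambda_{j-1}$.

For $J\subset\{1,\dots,j-2\}$ we have $\kappa(J\cup\{j-1\})\ge\kappa(J)+2$. So $b\cdot\Lambda_{j-1}$ and its boundary satisfy (3) for these $J$. The chain meets $\Lambda_{j-2}$ in dimension at most $h-5$. Therefore its reduction has no additional boundary in $\Lambda_{j-2}$, and it lies in $\mathcal A_{j-2}$. For the same reason $\Phi$ and $\Phi^0$ agree on it. ∎

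### 5.4. Comparison on stalks

By Lemma 13, $\beta$ is a chain map. Let $\mathcal M$ be the sheaf version of its cone, with differential $(b,c)\mapsto(\partial b,\ \beta b-\partial c)$. It consists of soft sheaves. By Lemmas 12 and 13,
$$(b,c)\mapsto\Theta b+\Phi c$$
is a chain map $\mathcal M\to\pi_*\mathcal C_U$. Here $\mathcal C$ now denotes integral chains, so the target represents $R\pi_*\mathcal O_U$.

Filter $\mathcal M$ by $j$. Let $f_v$ have $\mu$ nonnegative eigenvalues. By Lemmas 8 and 11, the stalk at $v$ of the $j$-th graded piece has the following cohomology, and no other:

| Index ($n-j$ odd) | Group | Degree |
|---|---|---|
| $j=\mu\le n$ | $\mathbb Z$ | $j$ |
| $\mu<j\le n$ | $\mathbb Z/2$ | $j$ |
| $j=n+1$, $\mu\le n$ | $\mathbb Z$ | $n$ |

The degrees increase with $j$, so all connecting maps vanish. Thus $H^q(\mathcal M_v)$ is abstractly isomorphic to $H_{n-q}(\mathbb{RP}^{n-\mu};\mathbb Z)$.

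A generator has exactly one component of codimension zero. In the first two cases it lies in $\mathcal A_j$, with coefficients $\pm1$ and odd coefficients respectively. In the last case it is the fundamental chain in $\mathcal B_{n+1}$.

Restrict to a ball avoiding all $\Lambda_i$ and all components of positive codimension, as in §3.3. The image of the generator is then the corresponding multiple of a projective subspace of $U_v$ of dimension $n-q$. By Lemma 5 it generates $H_{n-q}(U_v;\mathbb Z)$.

So the map is a quasi-isomorphism. Taking global sections and applying Lemma 6 proves Theorem 3. ∎

**Example.** For one quadric of signature $(2,3)$ in $\mathbb{RP}^4$, we have $V=\mathbb R$ and all $\Lambda_j$ are empty. The sets $N_0,N_1$ are bounded intervals, $N_2$ is a half-line, and $N_3=N_4=\mathbb R$. The indices $j=1,3,5$ give $H_2=\mathbb Z/2$, $H_1=\mathbb Z$ and $H_0=\mathbb Z$ respectively. This is the homology of $(S^1\times S^2)/\pm1$.

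## 6. Complements

### 6.1. Proof of Proposition 4

Here $n=2g-1$ and $V=\mathbb C^g$. By Lemma 6 we may use
$$f(\omega)=\operatorname{Re}\sum\omega_iz_i^2-|z|^2,$$
whose eigenvalues are $\pm|\omega_i|-1$. For $g\le j\le n$ we have $N_j=V$, so row $j$ consists only of $E_2^{0,j}=\mathbb F$.

Let $2\le r\le g+1$ and $j=g+r-2$. The differentials before $d_r$ vanish on $E^{0,j}$, because their targets are zero. Suppose $d_r$ vanishes on it too. Then its generator lifts to $H^j(V;\tau_{\ge g-1}R\pi_*\mathbb F_U)$. The image of this lift in $H^j(V;\tau_{\ge g-1}R\pi_*\mathbb F)=\mathbb Fy^j$ is $y^j$.

Let $T$ be the torus $\{|\omega_i|=2\text{ for all }i\}$, and let $W=P(L_g^\perp)|_T$. Since $W$ is disjoint from $U$, the class $y^j$ maps to zero in
$$H^j(T;\tau_{\ge g-1}R\pi_*\mathbb F_W)=H^{r-1}(T).$$
This image is the fibre integral of $y^j$ along $W\to T$. By the projective bundle relation, it is the component of degree $r-1$ of $w(L_g^\perp)^{-1}$.

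Over $T$, the bundle $L_g^\perp$ is the sum of the Möbius lines of the $g$ circle factors. Hence $w(L_g^\perp)^{-1}=\prod(1+t_i)$, where the $t_i$ are the standard generators of $H^1(T)$. Its component of degree $r-1\le g$ is nonzero, a contradiction. ∎

### 6.2. On adapted simplices

In [A2, §5], the identity $l_jl_{j+1}=0$ is arranged by using only "adapted" singular simplices. These are transverse to the strata, and none of their 4-faces meets both $\Lambda_j$ and $\Lambda_{j+1}$. Such simplices do not suffice near a triple eigenvalue.

To see this, take the space $\mathbb R^5$ of traceless forms on $\mathbb R^3$. Then $\mathbb R^5\setminus0=D_1\cup D_2$, with $D_i\simeq\mathbb{RP}^2$. The intersection $D_1\cap D_2$ is homotopy equivalent to the flag manifold $S^3/Q_8$. The Mayer–Vietoris map $H_4(\mathbb R^5\setminus0)\to H_3(S^3/Q_8)$ is injective.

The boundary of an adapted 5-simplex either maps into one $D_i$, or is a union of two balls mapping into $D_1$ and $D_2$ and meeting along a 3-sphere. Every map $S^3\to S^3/Q_8$ has even degree. So every adapted 5-simplex has even intersection number with the origin, and a ball about the origin has no adapted triangulation.

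Theorem 2 avoids this difficulty by allowing the terms $a_{ji}$ with $j-i\ge2$. Theorem 1 shows that, with geometric chains, Agrachev's two-term differential is correct in every dimension.
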